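# Uniform power allocation is outage-optimal for MIMO channels at outage up to one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Telatar conjectured that the outage probability of an i.i.d. Rayleigh MIMO channel is minimized by spreading the power equally over a subset of the transmit antennas. This is known for one receive antenna. It is false for a 2×2 channel at outage about 0.9, and it has been open in the reliable regime. We prove that, for all but finitely many array sizes, the isotropic input is the unique minimizer at every SNR and rate for which the outage is at most 1/2. The constant 1/2 is best possible. For every array size, the same holds below an absolute positive outage threshold. If either end has two antennas, it holds up to outage 1/4.

## 1. Introduction

Let $H$ be an $r\times t$ matrix with independent $\mathcal{CN}(0,1)$ entries. For a rate $R>0$ and a power $P>0$, we wish to minimize
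$$\mathcal O(Q)=\Pr\{\log\det(I+HQH^*)<R\}\quad\text{over } Q\succeq0,\ \operatorname{tr}Q\le P .$$
This problem determines the outage capacity of the slow-fading channel [13, 16].

Belmega, Lasaulce and Debbah [4] ask how terminals that know only the channel statistics should allocate power, and how much they lose against a cooperative "virtual MIMO" transmitter. They treat fast fading, where the utilities are concave and Telatar's theorem [13] makes uniform allocation optimal for uncorrelated antennas. In slow fading concavity fails, and even the single-user problem above has been unsolved. Belmega and Lasaulce [3] identify it as an obstacle to solving their slow-fading precoding problem.

Telatar [13] conjectured that an optimal $Q$ has $k$ eigenvalues equal to $P/k$ and the rest zero. The previous results are as follows.

- The conjecture holds for $r=1$ (Jorswieck–Boche [7]; Abbe–Huang–Telatar [1]).
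- For general $r,t$, the optimum is known in the limits of low and high SNR at a fixed rate [7, 15]. Partial results for small rates are mentioned in [1].
- Levin and Loyka [9] obtain uniform allocation below outage 1/2 in a large-array Gaussian limit of multi-keyhole channels.
- Li, Yan and Gu [11] disprove the conjecture for $r=t=2$, $P=1/2$, $R=\log3$. Their counterexamples have outage about 0.9. They suggest that the conjecture holds at small outage, and leave this open.

Write
$$m=\min(r,t),\quad n=\max(r,t),\quad N=rt,\quad \rho=P/t,\quad \varepsilon=\varepsilon(\rho,R)=\mathcal O(\rho I).$$

**Theorem 1.** There are absolute constants $N_0$ and $\varepsilon_0>0$ such that, for all $P,R>0$, the matrix $\rho I$ is the unique minimizer of $\mathcal O$ in each of these cases:

- **(a)** $rt\ge N_0$ and $\varepsilon\le1/2$;
- **(b)** $r,t$ are arbitrary and $\varepsilon\le\varepsilon_0$;
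- **(c)** $\min(r,t)=2$ and $\varepsilon\le1/4$.

In (a), 1/2 cannot be replaced by any larger constant, whatever the choice of $N_0$.

At these outage levels, the outage capacity is therefore exactly the corresponding quantile of $\log\det(I+\rho HH^*)$. It also follows that, in a multiple access channel with i.i.d. fading and equal power per antenna, cooperative precoding cannot lower the sum-rate outage probability at these levels.

The proof does not give numerical values of $N_0$ and $\varepsilon_0$. It also leaves open whether 1/2 works for the finitely many sizes with $rt<N_0$. It does give explicit criteria, valid at every size, that involve only the isotropic outage curve. Define
$$d=-\frac{\partial\log\varepsilon}{\partial\log\rho},\qquad h=\frac{\partial\log\varepsilon}{\partial R}.$$
Here $d$ is the local diversity order. The ratio $d/h$ is the local multiplexing gain, that is, the slope of rate against $\log\rho$ at fixed outage.

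Let $G_k$ be a unit-scale gamma variable of shape $k$, with density $f_k$ and distribution function $F_k$. Put
$$D_k(x)=\frac{xf_k(x)}{F_k(x)}=k-\mathbb E[G_k\mid G_k\le x],\qquad d_N=D_N(N).$$
The function $D_k$ decreases strictly from $k$ to $0$. Stirling's formula and $F_N(N)>1/2$ give $d_N<\sqrt{2N/\pi}$.

**Theorem 2.** The matrix $\rho I$ is the unique minimizer in each of these cases:

- **(i)** $d>d_N$, and in particular $d\ge0.8\sqrt{rt}$;
- **(ii)** $t\le r$ and $d/h\ge0.8\,t$;
- **(iii)** $2\le r<t$, $\varepsilon\le1/2$, $d/h\ge0.96\,r$ and $d\le5r/6$.

Part (i) rests on a correlation inequality for Wishart spectra (Section 3). Parts (ii) and (iii) rest on a log-concavity property in $Q^{-1}$ (Section 4). Section 5 treats the remaining large arrays through an exact formula for $\mathcal O(Q)$.

## 2. Preliminaries

We may assume $t\ge2$. Scaling up a nonzero $Q$ strictly lowers its outage, so we may also assume $\operatorname{tr}Q=P$. Write
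$$Q=\rho(I+X),\qquad \operatorname{tr}X=0,\qquad T_Q=\operatorname{tr}(HQH^*)/\rho .$$

Let $S$ be the $m\times m$ matrix $H^*H$ or $HH^*$. We use the following standard facts.

- $S$ has density proportional to $(\det S)^{n-m}e^{-\operatorname{tr}S}$.
- Its eigenvalues $\lambda_1\ge\dots\ge\lambda_m$ have density proportional to $\Delta(\lambda)^2\prod\lambda_i^{n-m}e^{-\lambda_i}$, where $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$.
- $T=\operatorname{tr}S\sim G_N$ is independent of $s=\lambda/T$, and $\mathbb E\sum s_i^2=(r+t)/(N+1)$.
- $\det S$ is distributed as a product of independent variables $G_{n-m+1},\dots,G_n$.

The AM–GM inequality gives
$$m\log\big(1+\rho(\det S)^{1/m}\big)\le\log\det(I+\rho S)\le m\log(1+\rho T/m).\tag{1}$$

Define $\tau=\tau(s)$ by $\sum_i\log(1+\rho\tau s_i)=R$, and put
$$\psi_i=\frac{\rho\tau s_i}{1+\rho\tau s_i},\qquad\Psi=\sum_i\psi_i,\qquad p_i=\psi_i/\Psi .$$
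Isotropic outage is the event $T<\tau$. Since $1-e^{-R}\le\Psi<m$, we may differentiate under the expectation:
$$\varepsilon=\mathbb EF_N(\tau),\qquad d\,\varepsilon=\mathbb E[\tau f_N(\tau)],\qquad h\,\varepsilon=\mathbb E[\tau f_N(\tau)/\Psi].\tag{2}$$
In particular, $0<d<N$ and $0<d/h<m$.

**Lemma 3.** The function $\varepsilon$ is jointly log-concave in $(\log\rho,R)$.

*Proof.* In the variables $z_i=\log\lambda_i$, the ordered eigenvalue density is log-concave, because $\log(e^x-e^y)$ is concave on $x>y$. The set $\{\sum\log(1+e^{v+z_i})<R\}$ is convex in $(z,v,R)$. By Prékopa's theorem [12], marginals of log-concave functions are log-concave. ∎

The next lemma belongs to the known theory for one receive antenna. We include a short proof, using identities from [1].

**Lemma 4.** If $X\ne0$ and $0<x<N$, then $\Pr(T_Q\le x)>F_N(x)$.

*Proof.* The variable $T_Q$ has the form $Y=\sum_{i=1}^Nc_iE_i$, where the $E_i$ are independent standard exponentials, $c_i\ge0$ and $\sum c_i=N$. Let $c$ minimize $\Pr(Y\le x)$ on this simplex. We show that all $c_i$ are equal.

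Let $g,g_i,g_{ij}$ be the densities of $Y$, $Y+c_iE'$ and $Y+c_iE'+c_jE''$, where $E',E''$ are further independent exponentials. Laplace transforms give
$$\partial_{c_i}\Pr(Y\le x)=-g_i(x),\quad xg=\sum c_ig_i,\quad g=g_i+c_ig_i',\quad g_j-g_i=(c_i-c_j)g_{ij}'.$$
At the minimum, $g_i(x)$ has a common value $u>0$ when $c_i>0$, and $g_i(x)\le u$ otherwise. Hence $g(x)=Nu/x>u$. It follows that every $c_i$ is positive and that $g_i'(x)>0$.

Since $g_i$ is log-concave, $g_i'>0$ on $(0,x]$. Convolution with an exponential density then gives $g_{ij}'(x)>0$. The last identity forces $c_i=c_j$. ∎

## 3. A correlation inequality for Wishart spectra

A symmetric $C^1$ function $A$ on the simplex is *Schur-convex* if $(s_i-s_j)(\partial_i-\partial_j)A\ge0$ for all $i,j$. Symmetric convex functions have this property.

**Proposition 5.** If $A$ is a Schur-convex symmetric polynomial and $B$ is a Schur-convex $C^1$ function, then $\operatorname{Cov}(A(s),B(s))\ge0$.

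*Proof.* We use the semigroup method for correlation inequalities (see [6]). The main point is that the relevant diffusion preserves Schur-convexity.

**The semigroup.** Put $\alpha=n-m$, $K_i=\sum_{j\ne i}(s_i-s_j)^{-1}$ and $\Theta=\sum s_i\partial_i$. Define
$$\mathcal A=\sum_i\big[s_i\partial_i^2+(\alpha+1+2s_iK_i)\partial_i\big],\qquad\mathcal L=\mathcal A-\Theta^2-(N-1)\Theta .$$
Integration by parts on the simplex, against the density $\Delta(s)^2\prod s_i^\alpha$, gives
$$-\mathbb E[B\,\mathcal Lu]=\mathbb E\sum_{i<j}s_is_j\,(\partial_i-\partial_j)u\,(\partial_i-\partial_j)B\tag{3}$$
for symmetric polynomials $u$.

The operator $\mathcal L$ preserves symmetric polynomials and does not raise degree. So $u_v=e^{v\mathcal L}A$ is a symmetric polynomial for each $v\ge0$. By (3), $\mathcal L$ is self-adjoint and nonpositive on their restrictions to the simplex, and its kernel consists of the constants. Thus $u_v\to\mathbb EA$, and
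$$\operatorname{Cov}(A,B)=-\int_0^\infty\mathbb E[B\,\mathcal Lu_v]\,dv .$$
By (3), it suffices to show that each $u_v$ is Schur-convex.

**A cooperative system.** Work in the chamber $s_1>\dots>s_m>0$. For a symmetric polynomial $u$, let
$$w_i=\partial_iu,\qquad y_k=\frac{w_k-w_{k+1}}{s_k-s_{k+1}} .$$
Each $y_k$ is a polynomial. Direct differentiation gives
$$\partial_i\mathcal Au=(\mathcal A+\partial_i)w_i+\sum_{l\ne i}q_{il}(w_l-w_i),\qquad q_{il}=\frac{2s_l}{(s_i-s_l)^2}.$$
Subtract the equation for $i=k+1$ from that for $i=k$. Apart from multiples of $y_k$, the sums contribute
$$\sum_{l<k}(q_{kl}-q_{k+1,l})(w_l-w_k)+\sum_{l>k+1}(q_{k+1,l}-q_{kl})(w_{k+1}-w_l).$$
This is a combination of the $y_j$, $j\ne k$, with nonnegative coefficients. Therefore
$$\frac{(\partial_k-\partial_{k+1})\mathcal Au}{s_k-s_{k+1}}=(\mathcal A+\mathcal B_k)y_k+\sum_jc_{kj}y_j,$$
where $c_{kj}(s)\ge0$ for $j\ne k$ and
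$$\mathcal B_k=\partial_k+\partial_{k+1}+2\,\frac{s_k\partial_k-s_{k+1}\partial_{k+1}}{s_k-s_{k+1}} .$$
For $u=\frac12\sum s_i^2$, all $y_j$ equal 1 and $\mathcal Au$ is a multiple of $\sum s_i$. Hence $\sum_jc_{kj}=0$.

The map $u\mapsto y_k$ lowers degree by two, so it turns $\Theta$ into $\Theta+2$. For $u=u_v$, the functions $\tilde y_k=e^{2(N+1)v}y_k$ therefore satisfy
$$\partial_v\tilde y_k=\mathcal L_k\tilde y_k+\sum_{j\ne k}c_{kj}(\tilde y_j-\tilde y_k),\qquad\mathcal L_k=\mathcal A+\mathcal B_k-\Theta^2-(N+3)\Theta.\tag{4}$$
The second-order coefficient matrix of $\mathcal L_k$ is $\operatorname{diag}(s)-ss^{\mathsf T}$, and $\mathcal L_k\sum s_i=0$ on the simplex. So $\mathcal L_k$ is a diffusion operator tangent to the simplex.

**A barrier.** Let $W=\log\Delta(s)+m\sum\log s_i$. On the ordered simplex, $W\le0$ and $W\to-\infty$ at the boundary.

The polynomial $\sum s_i\partial_i^2\Delta$ is antisymmetric and has degree less than $\deg\Delta$, so it vanishes. Together with $\sum K_i=0$, this gives
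$$\mathcal AW=\sum_{i\ne j}\frac{s_i}{(s_i-s_j)^2}+m\alpha\sum_i\frac1{s_i}.$$
With $x_l=s_k-s_l$ and $z_l=s_{k+1}-s_l$, we also have
$$\mathcal B_kW\ge\frac m{s_k}+\frac m{s_{k+1}}+\sum_{l\ne k,k+1}\Big(\frac1{x_l}+\frac1{z_l}-\frac{2s_l}{x_lz_l}\Big).$$
Add to the $l$th summand the terms $(s_k+s_l)/x_l^2+(s_{k+1}+s_l)/z_l^2$ of $\mathcal AW$. Completing squares shows that the result is at least $-1/(4s_k)-1/(4s_{k+1})$. Thus $(\mathcal A+\mathcal B_k)W\ge0$. Since $\Theta W$ is constant, $\mathcal L_kW\ge-C$ for some constant $C\ge0$.

**The maximum principle.** For $\eta>0$, let
$$Z_k=\tilde y_k+\eta\big(1+(C+1)v-W\big).$$
These functions are positive at $v=0$. They tend to $+\infty$ at the boundary, uniformly for bounded $v$. If one of them vanishes, there is a first time at which some $Z_k$ does so, and this happens at an interior point. There $\partial_vZ_k\le0$, whereas (4) gives
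$$\partial_vZ_k\ge\mathcal L_kZ_k+\sum_{j\ne k}c_{kj}(Z_j-Z_k)+\eta\ge\eta .$$
So all $Z_k$ stay positive. Letting $\eta\to0$ gives $y_k\ge0$, as required. ∎

## 4. Proof of Theorem 2

### Part (i)

First suppose $Q\succ0$, and put $A=\rho Q^{-1}$. Let $u_i$ be the columns of a Haar unitary $t\times t$ matrix. The squared singular values of $H(Q/\rho)^{1/2}$ have the following density relative to those of $H$:
$$\ell(\lambda)=(\det A)^r\,\mathbb E\exp\Big(-\sum_{i=1}^m\lambda_i\,u_i^*(A-I)u_i\Big).$$
This function is symmetric and convex.

Fix $T$, factor out $e^{(1-\|A\|_{\rm op})T}$, and expand the exponential. This expresses $s\mapsto\ell(Ts)$ as a uniform limit of symmetric polynomials that are convex on the simplex. The indicator of $T<\tau(s)$ is a bounded limit of smooth decreasing functions of $\sum\log(1+\rho Ts_i)$, and these are Schur-convex. Proposition 5, applied conditionally on $T$, gives
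$$\mathcal O(Q)=\mathbb E[\ell(Ts)1_{T<\tau}]\ge\mathbb E[\bar\ell(T)g(T)],\tag{5}$$
where $\bar\ell(x)=\mathbb E\,\ell(xs)$ and $g(x)=\Pr(\tau>x)$. The function $\bar\ell$ is convex, and it is the density of $T_Q$ relative to $T$.

Choose $x_0$ with $D_N(x_0)=d$. By hypothesis, $x_0<N$. Set
$$k(x)=\frac{g(x)}\varepsilon-\frac{1_{x\le x_0}}{F_N(x_0)} .$$
By (2), $\mathbb E[(N-T)g(T)]=d\varepsilon$. Hence $\mathbb Ek(T)=\mathbb E[Tk(T)]=0$.

Because $g$ is nonincreasing, there is $x_1\le x_0$ such that $k\le0$ on $(x_1,x_0)$ and $k\ge0$ outside $[x_1,x_0]$. If $x_1=x_0$, then $k=0$ almost everywhere. Otherwise, subtract from $\bar\ell$ its secant line through $x_1$ and $x_0$. The difference has the same sign pattern as $k$. In both cases $\mathbb E[\bar\ell(T)k(T)]\ge0$; this is the cut argument of [8].

Combining this with (5),
$$\frac{\mathcal O(Q)}\varepsilon\ge\frac{\Pr(T_Q\le x_0)}{F_N(x_0)} .$$
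The inequality extends to singular $Q$ by continuity. By Lemma 4, its right side exceeds 1 unless $Q=\rho I$. ∎

### Parts (ii) and (iii)

Put $\mu=d/(mh)$, $\nu=1-\mu$ and $\eta=\varepsilon h/(1-\varepsilon)$. For $m\times m$ matrices $B\succ0$, let
$$J(B,x)=\Pr\{\log\det(B+\rho S)\ge x\}.$$
The density of $S$ is log-concave, so $J$ is log-concave by Prékopa's theorem. It is invariant under unitary conjugation of $B$. Averaging over conjugations shows that $\log J$ has a supergradient at $(I,R)$ whose matrix part is scalar. Differentiating
$$J(\beta I,x)=1-\varepsilon(\rho/\beta,\;x-m\log\beta)$$
identifies this supergradient as $(\eta\nu I,-\eta)$.

For $Y\succ0$ we have $\log\det(I+\rho YS)=\log\det(Y^{-1}+\rho S)+\log\det Y$. Given any $Y\succeq0$, raise its eigenvalues below $\nu$ to $\nu$. This can only increase $\det(I+\rho YS)$. The supergradient inequality then gives
$$\Pr\{\log\det(I+\rho YS)\ge R\}\le(1-\varepsilon)\exp\big(\eta\operatorname{tr}g(Y)\big).\tag{6}$$
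Here $g(y)=\log y+\nu(1/y-1)$ for $y\ge\nu$, and $g(y)=\log\nu+\mu$ for $0\le y\le\nu$.

*(ii)* The function $\mu(y-1)-g(y)$ increases on $[0,\nu]$. For $y>\nu$ its derivative is $(y-1)(\mu y-\nu)/y^2$. It vanishes at $1$, and its value at $0$ is $-\log(1-\mu)-2\mu$, which is positive for $\mu\ge0.8$. Thus $g(y)<\mu(y-1)$ for $y\ne1$. Taking $Y=I+X$ in (6) gives $\mathcal O(Q)>\varepsilon$ when $X\ne0$.

*(iii)* Let $b=5/6$ and consider $(\mu/b)\log(1-b+by)-g(y)$. It increases on $[0,\nu]$. For $y>\nu$ its derivative has the sign of
$$(y-1)\big((\mu-b)y-\nu(1-b)\big),$$
whose second root is less than $1$. It vanishes at $1$, and its value at $0$ is at least $\log25-1-1.2\log6>0$. So it is nonnegative.

Write $H=S^{1/2}V^*$, where $V$ is a Haar $t\times r$ isometry independent of $S$. Apply (6) conditionally on $V$, with $Y=V^*(I+X)V$:
$$1-\mathcal O(Q)\le(1-\varepsilon)\,\mathbb E\Big[\det\big(V^*(I+bX)V\big)^{\eta\mu/b}\Big].$$
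Since $\varepsilon\le1/2$, the exponent is at most $d/(rb)\le1$. By Cauchy–Binet, the expectation of the determinant itself is $e_r(I+bX)/\binom tr$, where $e_r$ is the elementary symmetric function of the eigenvalues. Maclaurin's inequality shows that this is less than $1$ when $r\ge2$ and $X\ne0$. Jensen's inequality finishes the proof. ∎

## 5. Proof of Theorem 1(a)

### 5.1 An exact formula

Define $\varphi(y)=F_N(Ne^{y/\sqrt N})$. Then $\varphi'=c_Ne^{-V_N}$, where
$$V_N(y)=N\big(e^{y/\sqrt N}-1-y/\sqrt N\big),\qquad e^{-1/(12N)}<\sqrt{2\pi}\,c_N<1.\tag{7}$$
Since $|V_N'|+V_N''\le C(1+V_N)$, the first three derivatives of $\varphi$ are bounded uniformly in $N$ and $y$. The density $\varphi'$ converges locally uniformly to the standard normal density. Also,
$$\varphi''(0)=0,\qquad d_N=\sqrt N\,\frac{\varphi'(0)}{\varphi(0)},\qquad\varphi(0)-\frac12\sim\frac1{3\sqrt{2\pi N}} .\tag{8}$$
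The last relation is Ramanujan's classical estimate (see [5]).

Write $H^*H=T\,U\operatorname{diag}(s)U^*$, where $U$ is a Haar $t\times m$ isometry independent of $(T,s)$. Put $Z=U^*XU$. Given $(s,U)$, the input $Q$ is in outage exactly when $T<\beta\tau$, for some $\beta>0$. Let
$$M=\operatorname{diag}(\psi_i)^{1/2}\big(\beta(I+Z)-I\big)\operatorname{diag}(\psi_i)^{1/2}.$$
Dividing the determinant equations that define $\beta\tau$ and $\tau$ gives $\det(I+M)=1$, with $I+M\succ0$.

For $x>-1$ we have $x-\log(1+x)\ge x^2/(2+2|x|)$. Hence, in the Frobenius norm,
$$\operatorname{tr}M\ge\tfrac14\min(\|M\|^2,\|M\|).\tag{9}$$
On the other hand, $\operatorname{tr}M=\Psi(\beta\kappa-1)$, where $\kappa=1+\sum p_iZ_{ii}>0$. Thus
$$\mathcal O(Q)=\mathbb E\,F_N\Big(\frac\tau\kappa\Big(1+\frac{\operatorname{tr}M}\Psi\Big)\Big).$$
Anisotropy therefore has two effects. It introduces a mean-one noise $\kappa$, which may help or hurt, and a nonnegative penalty $\operatorname{tr}M$.

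Set
$$y=\sqrt N\log(\tau/N),\qquad\xi=\sqrt N(\kappa-1),\qquad\gamma=\sqrt N\log(1+\operatorname{tr}M/\Psi).$$
Using $\log\kappa\le\kappa-1$, we obtain
$$\mathcal O(Q)\ge\mathbb E\,\varphi(y-\xi+\gamma).\tag{10}$$

Let $a=\|X\|/\sqrt t$, so that $a\le\sqrt t$. Haar invariance gives $\mathbb EZ=0$ and, for real $c_i$,
$$\mathbb E\Big(\sum c_iZ_{ii}\Big)^2=\frac{ta^2}{t^2-1}\Big(\sum c_i^2-\frac{(\sum c_i)^2}t\Big).\tag{11}$$
The vector $p$ is decreasing and $p_i/s_i$ increases with $i$. So $s$ majorizes $p$, and $\sum p_i^2\le\sum s_i^2$. The formula for $\mathbb E\sum s_i^2$ now gives
$$\mathbb E[\xi\mid s]=0,\qquad\mathbb E\xi^2\le a^2.\tag{12}$$

### 5.2 There are no large counterexamples

Suppose that Theorem 1(a) fails. Then there is a sequence of instances with
$$N\to\infty,\qquad X\ne0,\qquad\mathcal O(Q)\le\varepsilon\le1/2 .$$
By Theorem 2(i), $d\le d_N<0.8\sqrt N$ along this sequence. Define
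$$\psi=1-e^{-R/m},\quad\sigma=\psi\sqrt{\frac{m+\log n}n},\quad\chi=\frac{\psi^2m^2}{\sqrt N},\quad\theta=\psi m\sqrt{\frac rt}.$$
Pass to a subsequence on which $m/n,\psi,\chi,\theta,a$ and $\theta a$ converge in $[0,\infty]$. Positive constants $c,C$ may depend on this subsequence. Inequalities are asserted for its sufficiently late terms.

**Step 1. We cannot have both $m/n\to1$ and $\psi\to1$.**

Suppose both hold. Then $R/m\to\infty$ and $d\le0.81m$. By (1) and Chebyshev's inequality,
$$\varepsilon(1/n,\;m\log3)\ge\Pr(T<2N)\ge1-1/N .$$
Apply the tangent-plane inequality of Lemma 3, based at $(\log\rho,R)$, to this point. Since $\varepsilon\le1/2$,
$$h(R-m\log3)\le\log\frac{\varepsilon}{1-1/N}+d\log(\rho n)\le0.95\log\varepsilon+d\log(\rho n).$$

For $0<u\le0.9$, Jensen's inequality gives $\mathbb EG_k^{-u}\le(\mathbb EG_k^{-0.9})^{u/0.9}\le(C/k)^u$. Also $n!/(n-m)!\ge(n/e)^m$. Outage implies $\rho^m\det S<e^R$, so Markov's inequality yields
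$$\log\varepsilon\le u\big(R-m\log(\rho n)+Cm\big).$$
Take $u=d/(0.95m)$. We obtain $h(R-m\log3)\le(d/m)(R+Cm)$, and therefore $d/(mh)\to1$. Theorem 2(ii) or (iii) now contradicts $\mathcal O(Q)\le\varepsilon$.

**Step 2. The variable $y$ is concentrated.**

We use two standard Wishart estimates.

- With probability $1-O(n^{-2})$, $\|S/n-I\|_{\rm op}\le C\sqrt{(m+\log n)/n}$. This follows from [14, Theorem 4.6.1], applied to the real and imaginary parts placed side by side.
- If $\lim m/n\in(0,1)$, then $\lambda_m\ge cn$ with probability tending to one (the Bai–Yin theorem [2]).

Also, $N/2\le T\le2N$ with probability $1-O(e^{-cN})$. Let $\mathcal E$ be the event
$$m(s_1-s_m)\le C\sqrt{(m+\log n)/n}.$$
If $\psi\to1$, require in addition that $s_m\ge c/m$. In that case $\lim m/n<1$ by Step 1, and the extra requirement is automatic when $m/n\to0$. Thus $\Pr(\mathcal E^c)\to0$, and $\Pr(\mathcal E^c)=O(n^{-2})$ whenever $\sigma\to0$.

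We claim that, on $\mathcal E$,
$$s_1\le C/m,\qquad\max_i|p_i/s_i-1|\le C\sigma.\tag{13}$$
The first bound is immediate. For the second, the definition of $p_i$ gives
$$|p_i/s_i-1|\le\frac{\rho\tau(s_1-s_m)}{1+\rho\tau s_m}.$$
If $\psi\to1$, use $s_m\ge c/m$. Otherwise $R/m\le C\psi$, and concavity gives $\log(1+\rho\tau s_1)\le Rs_1\le C\psi$. Hence $\rho\tau\le Cm\psi$, which proves (13).

Let $s,s'\in\mathcal E$, with thresholds $\tau,\tau'$. The concave function $\sum\log(1+\rho\lambda_i)$ has the same value at $\tau s$ and $\tau's'$. Its tangent inequality at $\tau s$ gives
$$\frac\tau{\tau'}\le1+\sum_i\Big(\frac{p_i}{s_i}-1\Big)(s_i'-s_i)\le1+C\sigma\|s-s'\|_1 .$$
The numbers $\sqrt{s_i}$ are the singular values of $\Omega=H/\|H\|$, which is uniform on the sphere $\mathbb S^{2N-1}$. By Cauchy–Schwarz and Mirsky's inequality, $\|s-s'\|_1\le2\|\Omega-\Omega'\|$. So $y$ is a $C\sigma\sqrt N$-Lipschitz function of $\Omega$ on $\mathcal E$.

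Extend it to the whole sphere with the same Lipschitz constant. Lévy's concentration inequality [14, Theorem 5.1.4] gives a deterministic number $b$ such that
$$\Pr(|y-b|>x)\le2e^{-cx^2/\sigma^2}+\Pr(\mathcal E^c)\qquad(x>0).\tag{14}$$

**Step 3. The sequence $b$ is bounded, so $y$ is tight.**

Let $\Phi(x)=\mathbb E\varphi(y-b+x)$. This is the isotropic outage at rate $R$ and per-antenna power $\rho e^{(b-x)/\sqrt N}$. By Lemma 3 it is log-concave. Moreover,
$$\Phi(b)=\varepsilon,\qquad(\log\Phi)'(b)=d/\sqrt N<1 .$$
Since $\sigma$ is bounded, (14) shows that $\Phi(x_0)\ge3/4$ for some fixed $x_0$. It also shows that $\limsup\Phi(-x)\le Ce^{-cx^2}$ for every fixed $x>0$.

The first fact gives $b<x_0$ and, by log-concavity, $\Phi(x)\ge\frac34e^{x-x_0}$ on $[b,x_0]$. If $b$ were unbounded below, this would contradict the second fact.

**Step 4. The limit of $\chi$ is positive.**

Suppose $\chi\to0$. If $m\ge\log n$, then $\sigma^2\sqrt N\le2\chi$. Otherwise $\sigma^2\sqrt N\le2(\log n)^{3/2}/\sqrt n$. So $\sigma^2=o(N^{-1/2})$, and (14) gives
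$$\mathbb E\min\big((y-b)^2,1\big)=o(N^{-1/2}).$$
Choose $b'\ge b$ with $\Phi(b')=1/2$. Then $\varphi(b')=1/2+o(N^{-1/4})$, so $b'=o(N^{-1/4})$ by (8). Since $\varphi''(0)=0$,
$$\Phi'(b')=\mathbb E\varphi'(y-b+b')=\varphi'(0)\big(1-o(N^{-1/2})\big).$$
Log-concavity and (8) now give
$$\frac d{\sqrt N}\ge\frac{\Phi'(b')}{\Phi(b')}=2\varphi'(0)\big(1-o(N^{-1/2})\big)>\frac{\varphi'(0)}{\varphi(0)}=\frac{d_N}{\sqrt N},$$
a contradiction.

Thus $\chi\ge c$. It follows that $m\to\infty$. Since $\chi=\theta\psi m/r$, we also have $\theta\psi\ge c$.

**Step 5. A lower bound for the penalty.**

Call a sequence of nonnegative random variables $\zeta$ *nondegenerate* if
$$\lim_{x\downarrow0}\limsup\Pr(\zeta<x)=0 .$$
Products and minima of finitely many nondegenerate sequences are nondegenerate. If $W$ is a convex combination of identically distributed variables $W_i\ge0$, Markov's inequality gives $\Pr(W<x)\le2\Pr(W_1<2x)$. So such averages also preserve nondegeneracy.

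Let $u$ be the second column of $U$. Conditionally on $u$,
$$|Z_{12}|^2\overset{\rm law}=\big(\|Xu\|^2-(u^*Xu)^2\big)\operatorname{Beta}(1,t-2).$$
In an eigenbasis of $X$, the variable $\|Xu\|^2/a^2$ is a convex combination of the variables $t|u_i|^2$. These converge in law to an exponential, so $\|Xu\|^2/a^2$ is nondegenerate. By (11), $\mathbb E(u^*Xu)^2/a^2=1/(t+1)\to0$. Therefore $t|Z_{12}|^2/a^2$ is nondegenerate.

On $\mathcal E$, the bound $s_1\le C/m$ implies that $s_i\ge1/(2m)$ for all $i\le k$, where $k=\lceil cm\rceil$. By (1), $\rho\tau\ge m(e^{R/m}-1)$. Hence $\psi_i\ge\psi/2$ for $i\le k$.

Next, $\beta\ge1/\kappa$, and $1/\kappa$ is nondegenerate because $\mathbb E\kappa=1$. The off-diagonal entries of $M$ are $\beta\sqrt{\psi_i\psi_j}\,Z_{ij}$. Summing their squared moduli over $i\ne j\le k$ shows that $\|M\|\sqrt t/(\psi ma)$ is nondegenerate.

Finally, $\Psi\le m\psi$ by AM–GM, since $\prod(1-\psi_i)=e^{-R}$. Combine this with (9), the bound $\log(1+x)\ge\frac12\min(x,1)$, and $a\sqrt r\le\sqrt N$. We obtain
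$$\gamma\ge\zeta\min(\theta a^2,\;a\sqrt r)\tag{15}$$
with $\zeta$ nondegenerate.

**Step 6. The penalty exceeds the benefit of the noise.**

Suppose first that $\lim a>0$ and $\theta a\to\infty$. By (15), $\gamma/a\to\infty$ in probability. By Step 3 and (12), $(y-\xi)/a$ is tight. So (10) gives $\mathcal O(Q)\to1$, a contradiction.

In every other case $a$ is bounded, because $\theta\ge c$. Then $y-\xi$ is tight. Define the Taylor remainder
$$\mathcal R(y,\xi)=\varphi(y-\xi)-\varphi(y)+\xi\varphi'(y).$$
It satisfies $|\mathcal R|\le C\xi^2$, $|\partial_y\mathcal R|\le C\xi^2$ and $|\partial_\xi\mathcal R|\le C|\xi|$. Since $\varphi'$ is bounded below on compact sets, (10), (12) and (15) give
$$\mathcal O(Q)-\varepsilon\ge c\min(\theta a^2,\;a\sqrt r,\;1)+\mathbb E\mathcal R(y,\xi).\tag{16}$$

If $\theta\to\infty$, then $a\to0$. The first term in (16), divided by $a^2$, tends to infinity, while the second term is $O(a^2)$. This is a contradiction.

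It remains to treat bounded $\theta$. The first term in (16) is then at least $ca^2$, so it suffices to prove
$$\mathbb E\mathcal R(y,\xi)\ge-o(a^2).\tag{17}$$
By Step 4, $\psi\ge c$, so $r/t\le C/m^2\to0$. Hence $m=r$, $\sigma\to0$ and $m\Pr(\mathcal E^c)\to0$.

By (14), $y-b\to0$ in probability. Since $\varepsilon\le1/2$, we have $\limsup b\le0$. Putting $b_0=\min(b,0)$, we get $y-b_0\to0$ in probability.

Let $\hat\kappa=1+\sum s_iZ_{ii}$ and $\hat\xi=\sqrt N(\hat\kappa-1)$. Then $T_Q=T\hat\kappa$, $\mathbb E\hat\xi=0$ and $\mathbb E\hat\xi^2=a^2$. Lemma 4, extended to $x=N$ by continuity, gives the first inequality in
$$\varphi(b_0)\le\mathbb E\varphi(b_0-\sqrt N\log\hat\kappa)\le\mathbb E\varphi(b_0-\hat\xi)+Ca^2/\sqrt N .$$
For the second inequality, use $\hat\kappa-1-\log\hat\kappa\le(\hat\kappa-1)^2$ when $\hat\kappa\ge1/2$, and $\Pr(\hat\kappa<1/2)\le4a^2/N$. Thus $\mathbb E\mathcal R(b_0,\hat\xi)\ge-o(a^2)$.

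By (11) and (13), on $\mathcal E$ we have
$$\mathbb E[\hat\xi^2\mid s]\le Ca^2,\qquad\mathbb E[(\xi-\hat\xi)^2\mid s]\le C\sigma^2a^2 .$$
Off $\mathcal E$, both conditional expectations are at most $4ma^2$. Consequently,
$$\mathbb E|\mathcal R(y,\xi)-\mathcal R(b_0,\hat\xi)|\le C\,\mathbb E\big[|\xi-\hat\xi|(|\xi|+|\hat\xi|)\big]+C\,\mathbb E\big[\hat\xi^2\min(|y-b_0|,1)\big]=o(a^2).$$
This proves (17), and hence Theorem 1(a). ∎

## 6. The remaining parts of Theorem 1

### Part (b)

By (a), it suffices to find a positive threshold for each fixed $(r,t)$, uniformly in $P$ and $R$.

Put $x=(e^{R/m}-1)/\rho$ and $q=0.9\sqrt N$. Since $q/m<n-m+1$, the constant $C=\mathbb E(\det S)^{-q/m}$ is finite. By (1) and Markov's inequality,
$$F_N(mx)\le\varepsilon\le Cx^q .$$
For fixed $R$, the outage is increasing and log-concave in $\log x$. It exceeds $1/2$ at $x=n$. So, if $\varepsilon<1/2$,
$$d\ge\frac{\log(1/(2\varepsilon))}{\log(n/x)}\ge q\,\frac{\log(1/(2\varepsilon))}{\log(Cn^q/\varepsilon)} .$$
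The last expression depends only on $r,t,\varepsilon$, and it tends to $q>d_N$ as $\varepsilon\to0$. Apply Theorem 2(i). ∎

### Part (c)

Write $A\preceq B$ if every difference of quantiles of $A$ is at most the corresponding difference for $B$. For continuous positive densities, this says that the density of $A$ at each quantile is at least that of $B$. Lewis and Thompson [10] proved that this order is preserved by adding an independent variable with a log-concave density.

For $m=2$, the threshold $\tau$ solves $1+\rho\tau+\rho^2\tau^2s_1s_2=e^R$. Implicit differentiation shows that $-\log\tau$ is an increasing 1-Lipschitz function of $\frac12\log(s_1s_2)$. Adding $\log T$ gives the first relation in
$$\log(T/\tau)\preceq\tfrac12\log(G_nG_{n-1})\preceq\tfrac12\log(G_{n-1/2}G_{n-1})\overset{\rm law}=\log(G_{2n-2}/2).$$
The second relation holds because $G_{n-1/2}$ is distributed as $G_n$ times an independent beta variable. The equality is the gamma duplication formula.

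By (2), $d\varepsilon$ is the density of $\log(T/\tau)$ at its $\varepsilon$-quantile. With $k=2n-2=N-2$, we conclude that
$$d\ge D_k\big(F_k^{-1}(\varepsilon)\big).$$
Now let $\varepsilon\le1/4$. If $k=2$, then $F_2(1)=1-2/e>1/4$. Thus $d>D_2(1)=1/(e-2)>1.39$, whereas $d_4<1.38$.

If $k\ge4$, use (7) with $k$ in place of $N$. For $y<0$, we have $V_k(y)\le y^2/2$, and $|V_k'(y)|$ increases with $k$. Put $x_k=ke^{-0.65/\sqrt k}$. The first property gives
$$F_k(x_k)\ge e^{-1/48}\Pr\{\mathcal N(0,1)\le-0.65\}>1/4 .$$
The second shows that $D_k(x_k)/\sqrt k$ increases with $k$. Finally,
$$D_4(x)=\frac{x^4}{6(e^x-1-x-x^2/2-x^3/6)},\qquad D_4(x_4)>1.96 .$$
Hence $d>0.98\sqrt k>\sqrt{2(k+2)/\pi}>d_N$. In both cases Theorem 2(i) applies. ∎

### Sharpness of 1/2

Fix $t\ge2$ and $x=N+2$. The function $\kappa\mapsto F_N(x/\kappa)$ has second derivative $xf_N(x)(N+1-x)<0$ at $\kappa=1$.

For small $X\ne0$, the variable $\hat\kappa=T_Q/T$ is independent of $T$, is nonconstant, has mean 1, and stays uniformly close to 1. By Jensen's inequality, $\Pr(T_Q<x)<F_N(x)$.

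Keep $X$ fixed, set $R=\rho x$, and let $\rho\to0$. Then $\mathcal O(Q)\to\Pr(T_Q<x)$ and $\varepsilon\to F_N(x)$. So the isotropic input is suboptimal at outage levels arbitrarily close to $F_N(N+2)=\frac12+O(N^{-1/2})$. ∎
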